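\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks

\newcommand{\eps}{\varepsilon}
\newcommand{\se}{\sqrt{\varepsilon}\,}
\newcommand{\pa}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\Dz}{\partial_z^{\varphi}}
\newcommand{\np}{\nabla^{\varphi}}
\newcommand{\Sp}{S^{\varphi}}
\newcommand{\Lp}{\Delta^{\varphi}}
\newcommand{\N}{{\bf N}}
\newcommand{\n}{{\bf n}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\ta}{\mathfrak a}
\newcommand{\tom}{\tilde\omega}
\newcommand{\ls}{\lesssim}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\DeclareMathOperator{\erf}{erf}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

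\title[Uniform estimates for viscous surface waves]{A short proof of the uniform estimates for incompressible viscous surface waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a layer of viscous incompressible fluid under gravity, between a free surface with surface tension and a flat bottom with Navier slip. Wang and Xin proved that smooth solutions obey conormal estimates on a time interval independent of the viscosity and of the surface tension. We give a short proof of their theorem, in a slightly stronger form. There are two main devices. The first is a good unknown which is exactly divergence free, so that the highest time derivative of the pressure drops out of the energy identity. The second is an energy estimate for the vorticity with an explicit weight, which replaces the paradifferential analysis of the boundary layer.
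\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulation}

A fluid with velocity $u$ and pressure $p$ occupies the layer $\Omega(t)=\{-b<x_3<h(t,x_1,x_2)\}$. It solves the Navier--Stokes equations
\[
\pa_tu+u\cdot\nabla u+\nabla p=\eps\Delta u,\qquad \nabla\cdot u=0\qquad\text{in }\Omega(t).
\]
The upper boundary moves with the fluid and is subject to gravity $g>0$ and surface tension $\sigma$. On the bottom the Navier condition holds, with friction coefficient $\kappa$.

We use the coordinates of \cite{WX}. Fix $A>0$, let $\Omega=\mathbb R^2\times(-b,0)$, and map $\Omega$ onto $\Omega(t)$ by $\Phi(t,y,z)=(y,\varphi(t,y,z))$, where
\begin{equation}\label{ext}
\varphi=z+\eta,\qquad \eta=\mathsf Ph,\qquad \widehat{\mathsf Ph}(\xi,z)=\Big(1+\frac zb\Big)e^{Az|\xi|}\hat h(\xi).
\end{equation}
This is a diffeomorphism as long as $J:=\pa_z\varphi$ has a positive lower bound. The physical derivatives become
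\[
\pa_3^\varphi=\Dz=J^{-1}\pa_z,\qquad \pa_i^\varphi=\pa_i-\pa_i\varphi\,\Dz\quad(i=t,1,2).
\]
They define the gradient $\np$, the Laplacian $\Lp$ and the symmetric gradient $\Sp$. Put $\N=(-\pa_1\varphi,-\pa_2\varphi,1)^t$ and $\n=\N/|\N|$ in $\bar\Omega$, and $D_t=\pa_t^\varphi+v\cdot\np$. Then $v=u\circ\Phi$, $q=p\circ\Phi$ and $h$ solve
\begin{equation}\label{NS}
\begin{cases}
D_tv+\np q=\eps\Lp v,\quad \np\cdot v=0&\text{in }\Omega,\\
q\n-2\eps\Sp v\,\n=(gh-\sigma H)\n,\quad \pa_th=v\cdot\N&\text{on }\{z=0\},\\
v_3=0,\quad(\Sp v\,e_3)_i=\kappa v_i\ \ (i=1,2)&\text{on }\{z=-b\},
\end{cases}
\end{equation}
where $H=\nabla_y\cdot\big(\nabla_yh/\sqrt{1+|\nabla_yh|^2}\big)$.

\subsection{Previous works}

For fixed $\eps>0$, the well-posedness of the free surface problem is treated in \cite{B1,B2,GT,TW}, among others. For $\eps=0$ we refer to \cite{L2,CS}. As $\eps\to0$ a weak boundary layer forms, and only one normal derivative of $v$ can be expected to stay bounded. Masmoudi and Rousset obtained uniform bounds in conormal spaces, first in a fixed domain with the Navier condition \cite{MR1}, and then for a free surface with $\sigma=0$ \cite{MR2}. Elgindi and Lee \cite{EL} treated fixed $\sigma>0$. Wang and Xin \cite{WX} proved estimates for \eqref{NS} which are uniform in both parameters, and deduced the vanishing viscosity and surface tension limits from them. Convergence rates are studied in \cite{Wu}, and compressible fluids in \cite{MWX,MRS}.

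The proofs in \cite{MR2,EL,WX} share one scheme. It consists of conormal energy estimates for $v$, an energy estimate for the tangential stress, $L^\infty$ estimates in normal geodesic coordinates, and an $L^4$-in-time estimate for the vorticity. The last step rests on Lagrangian coordinates and paradifferential calculus \cite[Section 10]{MR2}, and \cite{WX} imports it from there. Surface tension adds a further difficulty, since $\pa_t^mq$ enters the energy identity of order $m$ and cannot be estimated. In \cite{WX} it is removed by integrations by parts in $z$ and $t$, a cancellation against the mean curvature, and a second integration in time. We know of no proof of the theorem of \cite{WX} outside this scheme.

Several ingredients below are borrowed. The conormal framework, the use of Alinhac's good unknown \cite{A} and of the vorticity at top order, and the cancellation behind \eqref{Leta} come from \cite{MR2}. As in \cite{WX}, we include time derivatives in the norms, use them to bound $\eps\pa_{zz}$ from the equation, and regard the pressure as the solution of a Neumann problem. The Piola transform was used to preserve incompressibility by Beale \cite{B2}, and derivatives which preserve it appear in \cite{L1,GT}. Weights that vanish linearly at the boundary are classical for Dirichlet problems with $L^2$ data \cite{Ch}. The maximum principle for the vorticity under a slip condition is familiar in two dimensions \cite{CMR}.

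\section{Main results}

\subsection{Statement of the results}

Let $\rho=z(z+b)$ and
\[
Z_0=\pa_t,\qquad Z_1=\pa_1,\qquad Z_2=\pa_2,\qquad Z_3=\rho\,\pa_z .
\]
These fields commute. We write $Z^\alpha$ for their products, and $\bp^\alpha$ for the \emph{tangential} ones, which contain no $Z_3$. Let $\norm\cdot$ be the norm of $L^2(\Omega)$ and $\abs\cdot_s$ that of $H^s(\mathbb R^2)$. At a fixed time, set
\[
\norm f_j^2=\sum_{|\alpha|\le j}\norm{Z^\alpha f}^2,\qquad
\norm f_{j,\infty}=\sum_{|\alpha|\le j}\norm{Z^\alpha f}_{L^\infty},\qquad
\abs f_{j,s}^2=\sum_{|\alpha|\le j}\abs{\bp^\alpha f}_s^2 .
\]
All three include time derivatives. They are the norms of $\mathbb H^j$, $\mathbb W^j$ and $\mathbb H^{j,s}$ in \cite{WX}. We write $\norm f_{j,\tan}$ for $\norm f_j$ with only tangential derivatives.

As in \cite{WX}, the theorem is an a priori estimate for smooth solutions. Here \emph{smooth} means that all derivatives of $v,q,h$ which occur are continuous in time with values in $L^2$.

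\begin{thm}\label{main}
Let $m\ge13$, $k=[m/2]+2$ and $R_0,c_0>0$. There are $T,C>0$, depending only on $R_0,c_0,m,A,b,g,\kappa$, with the following property. Let $\eps\in(0,1]$, $\sigma\in[0,1]$ and $T_1\le T$. Let $(v,q,h)$ be a smooth solution of \eqref{NS} on $[0,T_1]$ which satisfies, at $t=0$,
\begin{gather}
\abs h_{m,0}^2+\sigma\abs h_{m,1}^2+\eps\abs h_{m,1/2}^2+\norm v_m^2+\norm{\pa_zv}_{m-1}^2+\norm{\pa_zv}_{k,\infty}^2\le R_0,\label{hyp1}\\
\pa_z\varphi\ge c_0\ \text{ in }\Omega,\qquad g-\Dz q\ge c_0\ \text{ on }\{z=0\}.\label{hyp2}
\end{gather}
Then
\begin{align}
&\sup_{[0,T_1]}\Big(\abs h_{m,0}^2+\sigma\abs h_{m,1}^2+\eps\abs h_{m,1/2}^2+\norm v_m^2+\norm{\pa_zv}_{m-2}^2+\norm{\pa_zv}_{k,\infty}^2+\eps\norm{\pa_{zz}v}_{L^\infty}^2\Big)\label{concl}\\
&\quad+\int_0^{T_1}\Big(\norm{\pa_zv}_{m-1}^4+\sigma^2\abs h_{m-1,5/2}^2+\eps\norm{\nabla v}_m^2+\eps\norm{\nabla\pa_zv}_{m-2}^2\Big)\,dt\le C.\nonumber
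\end{align}
Moreover, $\norm{\pa_zv}_{m-1}$ is bounded in $L^p(0,T_1)$, uniformly in $\eps$ and $\sigma$, for every $p<\infty$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 2.1]{WX}. The hypotheses are theirs, except that no bound on $\se\pa_{zz}v(0)$ is assumed. Their compatibility condition holds for any smooth solution. Each norm in their conclusion is dominated by one in \eqref{concl}. In addition, $\pa_t^mv$ and $\pa_t^mh$ are bounded here in $L^\infty$ in time rather than in $L^4$; for fixed $\sigma>0$ such a bound appears in \cite{EL}.
\end{rem}

\begin{rem}
It is enough that the solution be smooth for $t>0$ and that the quantities in \eqref{hyp1}--\eqref{hyp2} be continuous at $t=0$: apply the theorem from time $\tau$ and let $\tau\downarrow0$. The continuation and compactness arguments which lead from the estimate to the limits $\eps,\sigma\to0$ are in \cite[Section 10]{WX}, and we do not repeat them.
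\end{rem}

\subsection{Strategy of the proof}

Only the tangential derivatives of $(v,h)$ and the vorticity $\omega=\np\times v$ are propagated in time. Everything else is recovered from them.

\emph{Tangential derivatives.} We add a term of lower order to Alinhac's good unknown. The result $U$ satisfies, with $\zeta=\bp^\alpha h$,
\[
\np\cdot U=0,\qquad U\cdot\N=\pa_t\zeta+\nabla_y\cdot(\zeta v_y)\ \text{ on }\{z=0\},
\]
with no remainders. When we test with $U$, the term $\bp^\alpha q$ appears only on the free surface, where the dynamic condition eliminates it. One computation therefore covers all $\bp^\alpha$, including $\pa_t^m$.

\emph{Vorticity.} The derivatives $W$ of $\omega$ of order $m-1$ solve a convection--diffusion equation whose boundary values are controlled only in $L^2$. We test with $\psi W$, where $\psi$ is a concave function of $z$ which vanishes on $\pa\Omega$. Only $W|_{\pa\Omega}$ then enters, and not its normal derivative. The choice $\psi=|\rho|/b^2$ gives all the $Z_3$ derivatives of $v$. A product of two error functions bounds $\norm{W(t)}^2$ by a convolution with $t^{-1/2}$, and Young's inequality gives the $L^4$ estimate. The $L^\infty$ bounds come from the maximum principle for $\omega$, in the original coordinates.

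\emph{Second normal derivatives and pressure.} These are estimated at each fixed time, because the norms already contain $\pa_t$.

We now fix the notation. Put
\begin{gather*}
\cQ=\abs h_{m,0}+\sqrt\sigma\,\abs h_{m,1}+\se\abs h_{m,1/2}+\norm v_m+\norm{\pa_zv}_{m-2}+\norm{\pa_zv}_{k,\infty},\\
M_j=1+\norm{\pa_zv}_j,\qquad M=M_{m-1},\qquad \cD=M+\se\norm{\nabla v}_m .
\end{gather*}
Until Section \ref{secproof} we assume $J\ge c_0/2$ and $t\le1$. The constants in $\ls$ depend only on $m,A,b,g,\kappa$. The letter $\Lambda$ denotes constants which may also depend on $c_0$ and on an upper bound for $\cQ$. We write $\Lambda_h$ when an upper bound for $\abs h_{m,0}$ suffices in place of one for $\cQ$. The assumption $m\ge13$ says that $k\le m-5$, so the embedding \eqref{emb} gives
\begin{equation}\label{basic}
\norm v_{k+1,\infty}+\norm{\nabla v}_{k,\infty}+M_{m-2}\le\Lambda,\qquad \norm{\nabla v}_j\le\Lambda M_j\quad(j\le m-1).
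\end{equation}
We shall keep $\cQ$ in $L^\infty$, $M$ in $L^4$ and $\cD$ in $L^2$ in time. Any error of size $\Lambda M\cD$ then has a small time integral.

A \emph{coefficient} is a function $a=F(z,\nabla\eta)$, where $F(z,p)$ is a fixed smooth function on $[-b,0]\times\{p\in\mathbb R^3:p_3>-1\}$. We write $a'$ for any of its first derivatives in $t,y,z$. In schematic formulas, $af$ is a finite sum of coefficients times components of $f$. We set $[Z^\alpha,f_1,f_2]=Z^\alpha(f_1f_2)-(Z^\alpha f_1)f_2-f_1Z^\alpha f_2$. Finally, $v_y=(v_1,v_2)$, and $\nabla_y$ is identified with $(\pa_1,\pa_2,0)$ when convenient.

Sections \ref{seceq}--\ref{secp} contain the estimates at fixed time. Sections \ref{sectan} and \ref{sech} treat the tangential derivatives, Section \ref{secvort} treats the vorticity, and Section \ref{secproof} concludes. The elementary tools are proved in the appendices. Of these, \eqref{comz} and Lemma \ref{coef}, which governs multiplication by coefficients, are used throughout.

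\section{Equations satisfied by $v$ and $\omega$}\label{seceq}

Let
\[
P=\begin{pmatrix}J&0&0\\0&J&0\\-\pa_1\varphi&-\pa_2\varphi&1\end{pmatrix},\qquad E=J^{-1}PP^t .
\]
The entries of $P^{\pm1}$ and $E$ are coefficients, and $E\ge\Lambda_h^{-1}I$. We have $(PX)_3=X\cdot\N$ and
\begin{equation}\label{piola}
\np=\nabla_y+\N\Dz=J^{-1}P^t\nabla,\qquad J\np\cdot X=\nabla\cdot(PX),\qquad J\Lp f=\nabla\cdot(E\nabla f).
\end{equation}
Since $E_{33}=|\N|^2/J$, the last identity can be solved for $\pa_{zz}f$. This gives
\begin{equation}\label{lap}
\norm{\nabla^2f}_*\le\Lambda\big(\norm{\Lp f}_*+\norm{\nabla f}_*+\norm{\nabla_y\nabla f}_*\big),
\end{equation}
where $\norm\cdot_*$ is any of $\norm\cdot_j$, $\norm\cdot_{j,\tan}$ with $j\le m-2$, or $\norm\cdot_{j,\infty}$ with $j\le m-4$.

\subsection{Boundary conditions}

\begin{lem}\label{alg}
In $\Omega$ one has
\begin{equation}\label{dzv}
\pa_zv=a\,\omega+a\nabla_yv .
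\end{equation}
There are a vector field $\tom=av+a\nabla_yv$ and a function $\mu=a\nabla_yv$ on $\bar\Omega$ such that
\begin{equation}\label{bc}
\omega=\tom\ \text{ on }\pa\Omega,\qquad \Sp v\,\N=\mu\N\ \text{ and }\ q=gh-\sigma H+2\eps\mu\ \text{ on }\{z=0\}.
\end{equation}
For $f=\tom$ and for $f=\mu$,
\begin{equation}\label{lift}
\norm f_{m-1}+\norm f_{W^{1,\infty}}\le\Lambda,\qquad \norm{\nabla f}_j\le\Lambda M_{j+1}\ \ (j\le m-2),\qquad \se\norm{\nabla f}_{m-1}\le\Lambda\cD .
\end{equation}
\end{lem}

\begin{proof}
Let $X=\Dz v$. By \eqref{piola}, $\N\cdot X=-\nabla_y\cdot v_y$ and $\N\times X=\omega-\nabla_y\times v$. These determine $X$ and give \eqref{dzv}. Let $S_yv$ be the symmetric part of $\nabla_yv$. Then
\[
2\Sp v\,\N=2S_yv\,\N+|\N|^2X+(\N\cdot X)\N .
\]
The boundary conditions give $\N\times(\Sp v\,\N+\kappa\frac zbv)=0$ on both components of $\pa\Omega$. Hence \eqref{bc} holds with
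\[
\tom=\nabla_y\times v-2|\N|^{-2}\,\N\times\Big(S_yv\,\N+\kappa\frac zb\,v\Big),\qquad
\mu=S_yv\,\n\cdot\n-\nabla_y\cdot v_y .
\]
The bounds \eqref{lift} follow from \eqref{basic} and Lemma \ref{coef}.
\end{proof}

\subsection{The material derivative}

Let $L=\pa_t+v_y\cdot\nabla_y$. It also acts on functions on $\{z=0\}$. Put $v_z=v\cdot\N-\pa_t\eta=v_3-L\eta$, which vanishes on $\pa\Omega$. Then
\begin{equation}\label{Dt}
D_t=L+v_z\Dz=\pa_t+w\cdot Z,\qquad w=\Big(v_1,v_2,\frac{v_z}{\rho J}\Big),\quad Z=(Z_1,Z_2,Z_3),
\end{equation}
and $D_t\varphi=v_3$. The identity $\nabla\cdot(Pv)=0$ reads
\begin{equation}\label{dzvz}
\pa_zv_z=-LJ-J\,\nabla_y\cdot v_y .
\end{equation}
In particular $\int_\Omega JD_tf=\frac d{dt}\int_\Omega Jf$.

\begin{lem}\label{mat}
For $|\beta|\le m-1$ and $j\le m-1$,
\begin{gather}
\norm{LZ^\beta\nabla\eta}\le\Lambda M,\label{Leta}\\
\norm w_{k,\infty}\le\Lambda,\qquad \norm w_j+\norm{D_tv}_j\le\Lambda M_j .\label{w}
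\end{gather}
\end{lem}

\begin{proof}
Write $Z^\beta=Z_3^l\bp^\gamma$ and $f=\bp^\gamma h$, so that $\abs f_1\le\Lambda$. Since $Lh=v_3$ on $\{z=0\}$, the function $Lf$ is the trace of $\bp^\gamma v_3-[\bp^\gamma,v_y]\cdot\nabla_y\eta$. By \eqref{c2}, the $H^1(\Omega)$ norm of this expression is at most $\Lambda(\norm v_{m-1}+\norm{\nabla v}_{m-1})$. Thus $\abs{Lf}_{1/2}\le\Lambda M$, and Lemma \ref{trans} gives \eqref{Leta}.

We have $\norm{LJ}_{k,\infty}+\norm{LJ}_{m-2}\le\Lambda$ by \eqref{poisson} and Lemma \ref{coef}. For $|\beta|=m-1$, write
\[
Z^\beta LJ=LZ^\beta\pa_z\eta+[Z^\beta,v_y]\cdot\nabla_y\pa_z\eta .
\]
Then \eqref{Leta} and \eqref{c2} give $\norm{LJ}_{m-1}\le\Lambda M$. The bounds for $w$ now follow from \eqref{dzvz} and Hardy's inequality \eqref{hardy}. The bound for $D_tv$ follows from \eqref{Dt} and \eqref{prod}.
\end{proof}

\subsection{The vorticity equation}

The curl of the momentum equation is
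\begin{equation}\label{vort}
\eps\Lp\omega=\cF:=D_t\omega-\omega\cdot\np v .
\end{equation}
Since $\omega=a\nabla v$, the estimates \eqref{basic}, \eqref{w} and \eqref{prod} give
\begin{equation}\label{F}
\norm\omega_{k,\infty}+\norm\cF_{k-1,\infty}\le\Lambda,\qquad \norm\omega_{j+1}+\norm\cF_j\le\Lambda M_{j+1}\quad(j\le m-2).
\end{equation}

\begin{lem}
Let $|\beta|=j\le m-1$ and $W=Z^\beta\omega$. Then
\begin{equation}\label{W}
\eps\nabla\cdot(E\nabla W+G_1)+\eps G_0=Z^\beta(J\cF),\qquad \norm{G_0}+\norm{G_1}\le\Lambda\norm{\nabla\omega}_{j-1},
\end{equation}
with $G_0=G_1=0$ if $j=0$. Moreover,
\begin{equation}\label{W2}
\norm{Z^\beta(J\cF)-JD_tW}\le\Lambda M .
\end{equation}
\end{lem}

\begin{proof}
Apply $Z^\beta$ to $\eps\nabla\cdot(E\nabla\omega)=J\cF$. By \eqref{comz}, the commutator of $Z^\beta$ with the divergence is a sum of terms
\[
c(z)\,\pa_zX=\pa_z(cX)-(\pa_zc)X,\qquad X=Z^\gamma(E\nabla\omega)_3,\quad|\gamma|<j .
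\]
We put $cX$ into $G_1$ and the other term into $G_0$. We also put $[Z^\beta,E\nabla]\omega$ into $G_1$. All these terms are bounded by \eqref{c3}. The difference in \eqref{W2} equals
\[
[Z^\beta,J]\cF+J[Z^\beta,w]\cdot Z\omega-JZ^\beta(\omega\cdot\np v),
\]
and is bounded by \eqref{c3}, \eqref{F}, \eqref{w} and \eqref{prod}.
\end{proof}

\section{Estimates of second normal derivatives}

\begin{prop}\label{second}
At each time,
\begin{gather}
\se\norm{\nabla\omega}_{m-2}+\se\norm{\nabla\pa_zv}_{m-2}\le\Lambda M,\label{s1}\\
\eps\norm{\nabla\omega}_{k,\infty}+\eps\norm{\nabla^2\omega}_{k-1,\infty}\le\Lambda M,\label{s2}\\
\se\norm{\nabla^2v}_{L^\infty}\le\Lambda .\label{s3}
\end{gather}
\end{prop}

\begin{proof}
Let $|\beta|=j\le m-2$. Multiply \eqref{W} by $W-Z^\beta\tom$, which vanishes on $\pa\Omega$, and integrate by parts. By \eqref{lift}, \eqref{F} and Cauchy's inequality,
\[
\eps\norm{\nabla W}^2\le\Lambda\big(\eps\norm{\nabla\omega}_{j-1}^2+M_{j+1}^2\big),
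\]
where the first term on the right is absent if $j=0$. By induction,
\[
\se\norm{\nabla\omega}_j\le\Lambda M_{j+1}\qquad(j\le m-2).
\]
With \eqref{dzv}, this proves \eqref{s1}.

Next we use in turn \eqref{lap}, the embedding \eqref{emb}, and \eqref{lap} again. Together with \eqref{vort} and \eqref{F}, they give
\begin{alignat*}{2}
\eps\norm{\nabla^2\omega}_j&\le\Lambda M_{j+2}&\qquad&(j\le m-3),\\
\eps\norm{\nabla\omega}_{j,\infty}&\le\Lambda M_{j+4}&&(j\le m-5),\\
\eps\norm{\nabla^2\omega}_{j-1,\infty}&\le\Lambda M_{j+4}&&(1\le j\le k).
\end{alignat*}
The case $j=k$ is \eqref{s2}. The case $j=1$ gives $\eps\norm{\pa_{zz}\omega}_{L^\infty}\le\Lambda$. By Taylor's formula in $z$, with a step of order $\sqrt\eps$,
\[
\se\norm{\pa_z\omega}_{L^\infty}\ls\norm\omega_{L^\infty}+\eps\norm{\pa_{zz}\omega}_{L^\infty}\le\Lambda .
\]
Now \eqref{s3} follows from \eqref{dzv} and \eqref{basic}.
\end{proof}

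\section{Pressure estimates}\label{secp}

Only tangential derivatives of $\nabla q$ are needed. Let $\ta=g-\Dz q$.

\begin{prop}\label{press}
At each time,
\begin{equation}\label{p}
\norm{\nabla q}_{m-1,\tan}\le\Lambda\cD,\qquad \norm\ta_{L^\infty}+\norm{\nabla_{t,y,z}\,\ta}_{L^\infty}\le\Lambda .
\end{equation}
\end{prop}

\begin{proof}
Let $X=P\big(\np\times(\omega-\tom)\big)$. Then $\nabla\cdot X=0$ by \eqref{piola}. On $\pa\Omega$ we have $X_3=\N\cdot\nabla_y\times(\omega-\tom)=0$. Hence every $\bp^\alpha X$ is orthogonal to gradients. Since $\Lp v=-\np\times\omega$, the momentum equation reads
\[
E\nabla q+\eps X=-P(D_tv+\eps\np\times\tom).
\]
Apply $\bp^\alpha$ and test with $\nabla\bp^\alpha q$. The term containing $X$ vanishes. By \eqref{c3}, \eqref{w} and induction on $|\alpha|$,
\[
\norm{\nabla q}_{j,\tan}\le\Lambda\big(M_j+\eps\norm{\nabla\tom}_j\big)\qquad(j\le m-1).
\]
By \eqref{lift}, this gives the first estimate, and also $\norm{\nabla q}_{4,\tan}\le\Lambda$.

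The function $\Lp q=-\sum_{i,l}\pa_i^\varphi v_l\,\pa_l^\varphi v_i$ is bounded by $\Lambda$ in $\norm\cdot_3$ and in $L^\infty$. Hence \eqref{lap} gives $\norm{\nabla^2q}_{3,\tan}\le\Lambda$. By \eqref{emb}, $\bp^\gamma\nabla q$ is bounded by $\Lambda$ for $|\gamma|\le1$. By \eqref{lap} again, so is $\pa_{zz}q$.
\end{proof}

\section{Tangential estimates}\label{sectan}

In this section and the next, $\bp^\alpha$ is any tangential derivative of order $m$, and
\[
\zeta=\bp^\alpha h,\qquad\theta=\bp^\alpha\eta .
\]
By \eqref{poisson}, $\sup_z\abs{\theta(\cdot,z)}_0\le\Lambda_h$ and $\se\norm{\nabla\theta}\le\Lambda$.

\subsection{A divergence free good unknown}

Define
\begin{equation}\label{U}
U=\bp^\alpha v-\theta\,\Dz v+R,\qquad R=P^{-1}[\bp^\alpha,P,v].
\end{equation}

\begin{lem}\label{good}
One has
\begin{equation}\label{exact}
\nabla\cdot(PU)=0,\qquad U\cdot\N=L\zeta+\zeta\,\nabla_y\cdot v_y\ \text{ on }\{z=0\},\qquad U_3=0\ \text{ on }\{z=-b\}.
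\end{equation}
Moreover,
\begin{gather}
\norm{U-\bp^\alpha v}\le\Lambda_h\big(\norm v_{m-1}+\norm{\pa_zv}_2\big),\qquad \se\norm{\nabla(U-\bp^\alpha v)}\le\Lambda M,\label{U1}\\
\norm{\bp^\alpha D_tv-D_tU}\le\Lambda M .\label{U2}
\end{gather}
In particular, $\norm U\le\Lambda$ and $\se\norm U_{H^1}\le\Lambda\cD$.
\end{lem}

\begin{proof}
We have $(\bp^\alpha P)v=(v_y\pa_z\theta,\,-v_y\cdot\nabla_y\theta)$. By incompressibility, $P\Dz v=(\pa_zv_y,\,-\nabla_y\cdot v_y)$. Therefore
\[
PU=\bp^\alpha(Pv)-(\bp^\alpha P)v-\theta P\Dz v=\bp^\alpha(Pv)-\big(\pa_z(\theta v_y),\,-\nabla_y\cdot(\theta v_y)\big).
\]
Both terms on the right are divergence free. On the top, $(Pv)_3=\pa_th$ and $\theta=\zeta$. On the bottom, $(Pv)_3=\theta=0$. This proves \eqref{exact}.

The field $R$ is a sum of terms
\[
a\,\bp^\beta\nabla\eta\;\bp^\gamma v,\qquad |\beta|+|\gamma|=m,\quad 1\le|\beta|\le m-1 .
\]
By \eqref{c2}, $\norm R\le\Lambda_h\norm v_{m-1}$. Now apply $\se\nabla$ or $D_t=\pa_t+w\cdot Z$ to such a term. By \eqref{c2} the result is at most $\Lambda M$ in $L^2$, unless $|\beta|=m-1$ and the derivative falls on $\bp^\beta\nabla\eta$. In that case $\bp^\gamma v$ is bounded, and \eqref{poisson} and \eqref{Leta} give
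\[
\se\norm{\nabla^2\bp^\beta\eta}\le\Lambda,\qquad
\norm{D_t\bp^\beta\nabla\eta}\le\norm{L\bp^\beta\nabla\eta}+\Lambda\norm{Z_3\bp^\beta\nabla\eta}\le\Lambda M .
\]
Thus $\se\norm{\nabla R}+\norm{D_tR}\le\Lambda M$. Also $\norm{\theta\Dz v}\le\Lambda_h\norm{\pa_zv}_2$, and $\se\norm{\nabla(\theta\Dz v)}\le\Lambda$ by \eqref{s3}. This proves \eqref{U1}.

For any $f$, \eqref{Dt} gives
\[
\bp^\alpha D_tf=D_t\bp^\alpha f+\bp^\alpha w_3\,Z_3f+\mathcal C(f),\qquad
\mathcal C(f)=\bp^\alpha v_y\cdot\nabla_yf+\sum_{i=1}^3[\bp^\alpha,w_i,Z_if].
\]
By \eqref{w} and \eqref{prod}, $\norm{\mathcal C(v)}\le\Lambda M$. Since the $Z_i\varphi$ are coefficients, \eqref{w} and \eqref{c3} give $\norm{\mathcal C(\varphi)}\le\Lambda M$. We use the formula for $f=v$ and for $f=\varphi$, and eliminate $\bp^\alpha w_3$ by means of $Z_3v=\Dz v\,Z_3\varphi$. As $D_t\varphi=v_3$, the result is
\[
\bp^\alpha D_tv=D_t(\bp^\alpha v-\theta\Dz v)+\theta D_t\Dz v+\big(\bp^\alpha v_3-\mathcal C(\varphi)\big)\Dz v+\mathcal C(v).
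\]
The last three terms are at most $\Lambda M$ in $L^2$, and so is $D_tR$. This proves \eqref{U2}.
\end{proof}

\subsection{The energy estimate}

Let $B$ be the Jacobian matrix of $p\mapsto p/\sqrt{1+|p|^2}$ at $p=\nabla_yh$. It is symmetric, with eigenvalues $|\N|^{-1}$ and $|\N|^{-3}$. By the chain rule,
\[
\bp^\alpha H=\nabla_y\cdot(BY),\qquad Y=\nabla_y\zeta+r .
\]
Here $r$ is a sum of terms $F(\nabla_yh)\prod_i\bp^{\beta_i}\nabla_yh$ with $1\le|\beta_i|\le m-1$ and $\sum|\beta_i|=m$. In $r$ and in its first derivatives, all factors but the one of highest order are bounded. Hence
\begin{equation}\label{r}
\abs r_0\le\Lambda_h,\qquad\sqrt\sigma\,\abs{\nabla_{t,y}r}_0\le\Lambda .
\end{equation}
Set
\[
\cE_\alpha=\int_\Omega J|U|^2+\int_{z=0}\big(\ta\zeta^2+\sigma BY\cdot Y\big).
\]

\begin{prop}\label{energy}
One has
\begin{equation}\label{en}
\frac d{dt}\cE_\alpha+4\eps\int_\Omega J|\Sp U|^2\le\Lambda M\cD .
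\end{equation}
\end{prop}

\begin{proof}
We apply $\bp^\alpha$ to the momentum equation. The term $D_tv$ is covered by \eqref{U2}.

For the pressure, let $G=\np q$ and $Q=\bp^\alpha q-G_3\theta$. Differentiating $\nabla q=(G_1,G_2,0)^t+G_3\nabla\varphi$ gives
\[
\bp^\alpha G=\np Q+\theta\np G_3-J^{-1}P^t[\bp^\alpha,\nabla\varphi,G_3].
\]
The last two terms are at most $\Lambda\cD$ in $L^2$, by \eqref{p} and \eqref{c3}.

For the viscous term $X=\eps\Lp v$, we have $JX=2\eps\nabla\cdot(P\Sp v)$, with the divergence taken column by column. Thus
\[
J\bp^\alpha X=2\eps\nabla\cdot\bp^\alpha(P\Sp v)-X\pa_z\theta-[\bp^\alpha,J,X].
\]
By \eqref{s3}, $\norm{X\pa_z\theta}\le\Lambda\se\norm{\nabla\theta}\le\Lambda$. Since $X=D_tv+G$, the commutator is at most $\Lambda\norm X_{m-1,\tan}\le\Lambda\cD$. Altogether,
\[
\norm{JD_tU+J\np Q-2\eps\nabla\cdot\bp^\alpha(P\Sp v)}\le\Lambda\cD .
\]

Now test with $U$. By \eqref{exact},
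\[
\int_\Omega J\np Q\cdot U=\int_\Omega\nabla Q\cdot PU=\int_{z=0}Q\,U\cdot\N .
\]
On the top, \eqref{bc} gives $\Sp v\,\N=\mu\N$ and $Q-2\eps\bp^\alpha\mu=\ta\zeta-\sigma\bp^\alpha H$. On the bottom we use $U_3=0$ and the Navier condition. We obtain
\begin{align}
&\frac12\frac d{dt}\int_\Omega J|U|^2+2\eps\int_\Omega\bp^\alpha(P\Sp v):\nabla U+\int_{z=0}(\ta\zeta-\sigma\bp^\alpha H)\,U\cdot\N\label{id}\\
&\qquad\le\Lambda\cD+2\eps\int_{z=0}\big([\bp^\alpha,\N]\mu\big)\cdot U-2\kappa\eps\int_{z=-b}\bp^\alpha v\cdot U .\nonumber
\end{align}

\emph{Dissipation.} By \eqref{c4} and \eqref{U1}, $\se\norm{\bp^\alpha(P\Sp v)-P\Sp U}\le\Lambda M$. Also $P\Sp U:\nabla U=J|\Sp U|^2$. So the second term of \eqref{id} is at least $2\eps\int_\Omega J|\Sp U|^2-\Lambda M\cD$.

\emph{Viscous boundary terms.} By \eqref{trace}, on both components of $\pa\Omega$,
\begin{equation}\label{tr2}
\se\abs U_0^2+\se\abs v_{m,0}^2\le\Lambda\cD .
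\end{equation}
This bounds the integral over the bottom by $\Lambda\cD$. On the top, write $[\bp^\alpha,\N]\mu=\mu\bp^\alpha\N+[\bp^\alpha,\N,\mu]$. The first part contributes at most
\[
2\eps\abs{\nabla_y\zeta}_{-1/2}\abs{\mu U}_{1/2}\le\Lambda\eps\abs\zeta_{1/2}\norm U_{H^1}\le\Lambda\cD .
\]
The second part satisfies $\abs{[\bp^\alpha,\N,\mu]}_0\le\Lambda\abs\mu_{m-1,0}\le\Lambda\abs v_{m,0}$, so \eqref{tr2} applies to it.

\emph{Gravity and surface tension.} We insert the value of $U\cdot\N$ from \eqref{exact}. By \eqref{p},
\[
\int_{z=0}\ta\zeta\,U\cdot\N\ge\frac12\frac d{dt}\int_{z=0}\ta\zeta^2-\Lambda .
\]
Next,
\[
\nabla_y(U\cdot\N)-LY=[\nabla_y,L]\zeta+\nabla_y(\zeta\,\nabla_y\cdot v_y)-Lr .
\]
By \eqref{r}, $\sqrt\sigma$ times this is bounded by $\Lambda$ in $L^2$, and so is $\sqrt\sigma\,Y$. Hence
\[
-\sigma\int_{z=0}\bp^\alpha H\;U\cdot\N=\sigma\int_{z=0}BY\cdot\nabla_y(U\cdot\N)\ge\frac\sigma2\frac d{dt}\int_{z=0}BY\cdot Y-\Lambda .
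\]
Inserting these bounds in \eqref{id} proves \eqref{en}.
\end{proof}

\section{Smoothing estimates of $h$}\label{sech}

\begin{prop}\label{smooth}
One has
\begin{equation}\label{h}
\eps\frac d{dt}\abs\zeta_{1/2}^2\le\Lambda\cD,\qquad\sigma\abs h_{m-1,5/2}\le\Lambda\cD .
\end{equation}
\end{prop}

\begin{proof}
Let $\Gamma$ be the Fourier multiplier $\langle\xi\rangle^{1/2}$. By Lemma \ref{mult}, $\abs{[\Gamma,L]\zeta}_0\le\Lambda\abs\zeta_{1/2}$. The $L^2$ estimate for $\Gamma\zeta$ therefore gives
\[
\frac d{dt}\abs\zeta_{1/2}^2\le\Lambda\abs\zeta_{1/2}\big(\abs\zeta_{1/2}+\abs{L\zeta}_{1/2}\big).
\]
By \eqref{exact}, $L\zeta$ is the trace of $U\cdot\N-\theta\,\nabla_y\cdot v_y$. Hence $\se\abs{L\zeta}_{1/2}\le\Lambda\cD$, and the first estimate follows.

For the second, it suffices to show $\sigma\abs\zeta_{3/2}\le\Lambda\cD$ when $\bp^\alpha=\pa_i\bp^\beta$ with $i\in\{1,2\}$. The other terms of the norm are bounded by $\sigma\abs h_{m,1}$. On the top, \eqref{bc} gives
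\[
\sigma\nabla_y\cdot(B\nabla_y\zeta)=\pa_i\bp^\beta(g\eta+2\eps\mu-q)-\sigma\nabla_y\cdot(Br).
\]
The right side is at most $\Lambda\cD$ in $H^{-1/2}$, by the last estimate in \eqref{trace} together with \eqref{lift}, \eqref{p} and \eqref{r}. Test with $\sigma\Gamma^2\zeta$. Lemma \ref{mult}, applied with $u=B-I$, gives $\abs{[\Gamma,B]\nabla_y\zeta}_0\le\Lambda\abs\zeta_1$. Since $B\ge\Lambda^{-1}I$ and $\sigma\abs\zeta_1\le\Lambda$, we get $\sigma^2\abs\zeta_{3/2}^2\le\Lambda\cD\,\sigma\abs\zeta_{3/2}$.
\end{proof}

\section{Normal derivative estimates}\label{secvort}

In this section $\Lambda$ refers to an upper bound for $\cQ$ on $[0,t]$.

\subsection{Estimate of $\norm\omega_{m-1}$}

\begin{prop}\label{weighted}
Let $|\beta|\le m-1$ and $W=Z^\beta\omega$. Then
\begin{gather}
\frac d{dt}\int_\Omega J|\rho||W|^2+\eps\int_\Omega J|\rho||\np W|^2\le\Lambda(M^2+\cD),\label{v1}\\
\int_\Omega J|W|^2(t)\le\int_\Omega J|W|^2(0)+\Lambda\int_0^t\frac{(M^2+\cD)(s)}{\sqrt{t-s}}\,ds .\label{v2}
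\end{gather}
\end{prop}

\begin{proof}
By \eqref{W}, \eqref{W2}, \eqref{s1} and \eqref{F},
\begin{equation}\label{cd}
JD_tW-\eps\nabla\cdot(E\nabla W)=F_0+\se\nabla\cdot F_1,\qquad\norm W+\norm{F_0}+\norm{F_1}\le\Lambda M .
\end{equation}
On $\pa\Omega$ we have $W=Z^\beta\tom$. Hence \eqref{lift} and \eqref{trace} give
\begin{equation}\label{Wb}
\se\int_{\pa\Omega}|W|^2\le\Lambda\cD .
\end{equation}

Denote the time variable by $s\in[0,t]$. Fix $\nu\ge\Lambda^{-1}$ such that $\nu\le|\N|^2/J^2$ on $[0,t]\times\Omega$. Let $\psi(s,z)$ satisfy
\begin{equation}\label{psi}
0\le\psi\le1,\qquad\psi|_{z=0,-b}=0,\qquad\psi_{zz}\le0,\qquad\psi_s+\nu\eps\psi_{zz}\le0,
\end{equation}
and put $\lambda(s)=\se\sup_z|\psi_z|$. Test \eqref{cd} with $2\psi W$, and integrate by parts twice in the diffusion term:
\begin{align*}
\frac d{ds}\int_\Omega J\psi|W|^2+2\eps\int_\Omega J\psi|\np W|^2
={}&\int_\Omega J(D_t\psi+\eps\Lp\psi)|W|^2+\eps\int_{\pa\Omega}E_{33}|\psi_z||W|^2\\
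&+2\int_\Omega\psi F_0\cdot W-2\se\int_\Omega F_1:\nabla(\psi W).
\end{align*}
Concavity gives $|\rho\psi_z|\le b\psi\le b$. Hence, by \eqref{psi},
\[
D_t\psi+\eps\Lp\psi=\psi_s+\eps\frac{|\N|^2}{J^2}\psi_{zz}+w_3\,\rho\psi_z+\frac\eps J(\nabla\cdot Ee_3)\,\psi_z\le\Lambda(1+\lambda).
\]
The boundary integral is at most $\Lambda\lambda\cD$, by \eqref{Wb}. The last two integrals together are at most $\eps\int_\Omega J\psi|\np W|^2+\Lambda(1+\lambda)M^2$. Therefore
\begin{equation}\label{key}
\frac d{ds}\int_\Omega J\psi|W|^2+\eps\int_\Omega J\psi|\np W|^2\le\Lambda(1+\lambda)(M^2+\cD).
\end{equation}

The choice $\psi=|\rho|/b^2$ gives \eqref{v1}. For \eqref{v2} we take, for $s<t$,
\[
\psi=\psi_1\psi_2,\qquad
\psi_1=\erf\frac{-z}{2\sqrt{\nu\eps(t-s)}},\qquad
\psi_2=\erf\frac{z+b}{2\sqrt{\nu\eps(t-s)}} .
\]
Each factor takes values in $[0,1]$, is concave in $z$, and solves $\pa_s\psi_i+\nu\eps\pa_{zz}\psi_i=0$. Moreover $\pa_z\psi_1\,\pa_z\psi_2\le0$. Thus \eqref{psi} holds, and $\lambda(s)\le\Lambda(t-s)^{-1/2}$. As $s\uparrow t$, $\psi$ tends to $1$ in $\Omega$. Integrating \eqref{key} over $(0,t)$ gives \eqref{v2}.
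\end{proof}

\subsection{Estimate of $\norm\omega_{k,\infty}$}

\begin{prop}\label{maxp}
One has
\begin{equation}\label{v3}
\norm{\omega(t)}_{k,\infty}\ls\norm{\omega(0)}_{k,\infty}+\sup_{[0,t]}\norm\tom_{k,\infty}+\Lambda\int_0^tM .
\end{equation}
\end{prop}

\begin{proof}
For $|\beta|\le k$, \eqref{vort} gives
\[
(D_t-\eps\Lp)Z^\beta\omega=Z^\beta(\omega\cdot\np v)-[Z^\beta,w]\cdot Z\omega+\eps[Z^\beta,\Lp]\omega .
\]
The first two terms on the right are bounded by $\Lambda$, by \eqref{basic} and \eqref{w}. By \eqref{comz}, \eqref{c1} and \eqref{s2}, the third is bounded by
\[
\Lambda\eps\big(\norm{\nabla^2\omega}_{k-1,\infty}+\norm{\nabla\omega}_{k-1,\infty}\big)\le\Lambda M .
\]
Since $Z^\beta\omega=Z^\beta\tom$ on $\pa\Omega$, the maximum principle for each component gives \eqref{v3}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Let $K$ be a constant to be chosen. Suppose that for some $\tau\le\min(1,T_1)$,
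\begin{equation}\label{boot}
\mathcal N(\tau):=\sup_{[0,\tau]}\cQ+\norm M_{L^4(0,\tau)}+\norm\cD_{L^2(0,\tau)}\le K,\qquad J\ge\frac{c_0}2,\qquad\ta|_{z=0}\ge\frac{c_0}2
\end{equation}
on $[0,\tau]$. All the constants $\Lambda$ are then determined by $K$ and $c_0$. Since $1\le M\le\cD$, H\"older's inequality gives
\[
\int_0^\tau(M^2+\cD+M\cD)\le3K^2\tau^{1/4}.
\]
We assume $\tau\le T(K)$, where $T(K)\le1$ is so small that each of the finitely many errors $\Lambda\tau^{1/4}$ below is at most $\min(1,c_0/4)$. We write $C_0$ for constants which depend on $R_0$ and $c_0$ \emph{but not on $K$}. By \eqref{hyp1} and \eqref{hyp2}, the estimates at fixed time hold at $t=0$ with $C_0$ in place of $\Lambda$. In particular, initially,
\[
\cQ+\cE_\alpha+\norm\omega_{m-1}+\norm\omega_{k,\infty}\le C_0 .
\]

\emph{Step 1: lower order terms.} The time derivatives of $J$ and $\ta$ are bounded by $\Lambda$. Also $\abs{\pa_th}_{m-1,0}+\norm{\pa_tv}_{m-1}+\norm{\pa_t\pa_zv}_{m-2}\le\Lambda M$. Integrating in time, and then using \eqref{emb}, we get
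\begin{equation}\label{low}
J\ge\tfrac34c_0,\qquad\ta|_{z=0}\ge\tfrac34c_0,\qquad\abs h_{m-1,0}+\norm v_{m-1}+\norm{\pa_zv}_{m-2}+\norm v_{k+1,\infty}\le C_0 .
\end{equation}

\emph{Step 2: tangential derivatives.} By \eqref{en} and \eqref{h}, for each $\bp^\alpha$ of order $m$,
\[
\sup_{[0,\tau]}\big(\cE_\alpha+\eps\abs\zeta_{1/2}^2\big)+\eps\int_0^\tau\norm{\Sp U}^2\le C_0 .
\]
The three terms of $\cE_\alpha$ are nonnegative, so $\abs h_{m,0}\le C_0$. From now on, therefore, $\Lambda_h\le C_0$. By \eqref{r}, \eqref{U1}, \eqref{low} and Korn's inequality \eqref{korn},
\begin{equation}\label{tan}
\sup_{[0,\tau]}\big(\sigma\abs h_{m,1}^2+\eps\abs h_{m,1/2}^2+\norm{\bp^\alpha v}^2\big)+\eps\int_0^\tau\norm{\nabla\bp^\alpha v}^2\le C_0 .
\end{equation}

\emph{Step 3: $L^\infty$ bounds.} By \eqref{c1} and \eqref{low}, $\norm\tom_{k,\infty}\le C_0$. Hence \eqref{v3} and \eqref{dzv} give $\norm{\pa_zv}_{k,\infty}\le C_0$.

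\emph{Step 4: derivatives containing $Z_3$.} Let $|\beta|=m-1$. By \eqref{v1},
\begin{equation}\label{rho}
\sup_{[0,\tau]}\norm{\rho Z^\beta\omega}^2+\eps\int_0^\tau\norm{\rho\nabla Z^\beta\omega}^2\le C_0 .
\end{equation}
By \eqref{dzv}, $Z_3v=\rho af$ with $f=(\omega,\nabla_yv)$. Thus $Z^\beta Z_3v=\rho aZ^\beta f+[Z^\beta,\rho a]f$. We estimate the commutator by \eqref{c3} and \eqref{low}, and its gradient by \eqref{c5} and \eqref{s1}. This yields
\begin{align*}
\norm{Z^\beta Z_3v}&\le C_0\big(\norm{\rho Z^\beta\omega}+\norm{Z^\beta\nabla_yv}+1\big),\\
\se\norm{\nabla Z^\beta Z_3v}&\le C_0\se\big(\norm{\rho\nabla Z^\beta\omega}+\norm{\nabla Z^\beta\nabla_yv}\big)+\Lambda M .
\end{align*}
The derivative $Z^\beta\nabla_y$ has one factor $Z_3$ fewer than $Z^\beta Z_3$. Induction on the number of these factors, starting from \eqref{tan} and using \eqref{rho}, gives
\[
\sup_{[0,\tau]}\norm v_m^2+\eps\int_0^\tau\norm{\nabla v}_m^2\le C_0 .
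\]
We have now shown that $\cQ\le C_0$ and $\norm\cD_{L^2(0,\tau)}\le C_0$.

\emph{Step 5: the top normal derivative.} By \eqref{dzv}, Step 4 and \eqref{v2},
\begin{equation}\label{conv}
M^2(t)\le C_0+\Lambda\int_0^t\frac{(M^2+\cD)(s)}{\sqrt{t-s}}\,ds .
\end{equation}
By \eqref{boot}, $\norm{M^2+\cD}_{L^2(0,\tau)}\le K^2+K$. Young's inequality gives
\[
\norm{M^2}_{L^2(0,\tau)}\le C_0+\Lambda\sqrt\tau\le C_0 .
\]

\emph{Conclusion.} We have proved that $\mathcal N(\tau)\le C_1$, for a constant $C_1$ independent of $K$. Take $K=2C_1$ and $T=T(K)$. Then \eqref{boot} holds with strict inequalities at $\tau=0$, and it implies itself with strict inequalities whenever $\tau\le T_1\le T$. By continuity it holds for $\tau=T_1$.

The three remaining terms of \eqref{concl} are bounded by \eqref{s3}, \eqref{h} and \eqref{s1}. Finally, $s^{-1/2}\in L^r(0,1)$ for all $r<2$. Hence \eqref{conv} and Young's inequality bound $M$ in $L^p(0,T_1)$ for every $p<\infty$. \qed

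\appendix

\section{Sobolev conormal spaces}

Since $[Z_3,\pa_z]=-(2z+b)\pa_z$, there are smooth functions $c_\beta,\tilde c_\beta$ of $z$ such that
\begin{equation}\label{comz}
[Z^\alpha,\pa_z]=\sum_{|\beta|<|\alpha|}c_\beta\,\pa_zZ^\beta=\sum_{|\beta|<|\alpha|}\tilde c_\beta\,Z^\beta\pa_z .
\end{equation}

\begin{lem}
The following estimates hold, with traces taken on either component of $\pa\Omega$:
\begin{gather}
\norm f_{L^\infty}\ls\norm f_{2,\tan}+\norm{\pa_zf}_{2,\tan},\qquad\norm f_{j,\infty}\ls\norm f_{j+2}+\norm{\pa_zf}_{j+2},\label{emb}\\
\abs f_0^2\ls\norm f\,\norm f_{H^1},\qquad\abs f_{1/2}\ls\norm f_{H^1},\qquad\abs{\nabla_yf}_{-1/2}\ls\norm{\nabla f}.\label{trace}
\end{gather}
If $f=0$ on $\pa\Omega$, then
\begin{equation}\label{hardy}
\norm{f/\rho}_j\ls\norm{\pa_zf}_j,\qquad\norm{f/\rho}_{j,\infty}\ls\norm{\pa_zf}_{j,\infty}.
\end{equation}
If $|\beta|,|\gamma|\le j$ and $|\beta|+|\gamma|\le m$, then
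\begin{equation}\label{prod}
\norm{Z^\beta f_1\,Z^\gamma f_2}\le\norm{f_1}_{k,\infty}\norm{f_2}_j+\norm{f_1}_j\norm{f_2}_{k,\infty}.
\end{equation}
\end{lem}

\begin{proof}
On $(-b,0)$ one has $\sup|u|^2\ls\lambda\int|u|^2+\lambda^{-1}\int|\pa_zu|^2$ for all $\lambda\ge1$. Apply this to $u=\hat f(\xi,\cdot)$. With $\lambda=1$ and $H^2(\mathbb R^2)\subset L^\infty$ it gives \eqref{emb}. Optimizing in $\lambda$ gives the first trace estimate, and $\lambda=\langle\xi\rangle$ gives the other two.

The function $Z^\alpha(f/\rho)$ is a combination, with smooth coefficients, of the quotients $Z^\beta f/\rho$ with $|\beta|\le|\alpha|$. Each $Z^\beta f$ vanishes on $\pa\Omega$. So \eqref{hardy} follows from the one-dimensional Hardy inequality and the mean value theorem. In \eqref{prod}, one of $|\beta|,|\gamma|$ is at most $k$.
\end{proof}

\begin{lem}\label{mult}
If $|p(\xi)-p(\xi')|\ls|\xi-\xi'|\langle\xi'\rangle^s$ on $\mathbb R^2$, then $\abs{[p(D_y),u]f}_0\ls\abs u_3\abs f_s$. This applies to $p=\langle\xi\rangle^{1/2}$ with $s=-1/2$.
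\end{lem}

\begin{proof}
The Fourier transform of the commutator is dominated by the convolution of $|\xi||\hat u|$ with $\langle\xi\rangle^s|\hat f|$, and $\norm{\,|\xi|\hat u\,}_{L^1}\ls\abs u_3$.
\end{proof}

\section{Poisson extension}

By \eqref{ext}, $Z_3^l\nabla^i\mathsf P$ is a Fourier multiplier in $y$. Its symbol is a finite sum of terms
\[
c(z)\,\ell(\xi)\,(z|\xi|)^ne^{Az|\xi|},
\]
where $c$ is a polynomial and $\ell$ is a product of at most $i$ factors among $\xi_1,\xi_2,|\xi|$. Such a term is $O(\langle\xi\rangle^ie^{Az|\xi|/2})$. Plancherel's theorem gives
\begin{equation}\label{poisson}
\sup_z\abs{Z_3^l\nabla^i\mathsf Pf}_0\ls\abs f_i,\qquad\norm{Z_3^l\nabla^i\mathsf Pf}\ls\abs f_{i-1/2}.
\end{equation}

\begin{lem}\label{trans}
For a function $f(t,y)$, one has $\norm{LZ_3^l\nabla\mathsf Pf}\le\Lambda\big(\abs{Lf}_{1/2}+\abs f_1\big)$.
\end{lem}

\begin{proof}
Let $p(z,\xi)$ be the symbol of $Z_3^l\nabla\mathsf P$. The form above, with $i=1$, shows that $|zp|+|\nabla_\xi p|\ls1$. Let $u=v_y|_{z=0}$. Then
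\[
L\,p(z,D_y)f=p(z,D_y)Lf+[u,p(z,D_y)]\cdot\nabla_yf+(v_y-u)\cdot p(z,D_y)\nabla_yf .
\]
The first term is bounded by \eqref{poisson}. The second is bounded by Lemma \ref{mult} with $s=0$, since $\abs u_3\le\Lambda$. For the third, use $|v_y-u|\le\Lambda|z|$ and $|zp|\ls1$.
\end{proof}

\begin{lem}\label{coef}
Let $a$ be a coefficient. Then
\begin{equation}\label{c1}
\norm a_{m-3,\infty}+\norm{a'}_{m-4,\infty}\le\Lambda_h .
\end{equation}
If $|\gamma|\le j$ and $|\beta|+|\gamma|\le j+1$, then
\begin{equation}\label{c2}
\begin{alignedat}{2}
\norm{Z^\beta a\,Z^\gamma f}&\le\Lambda_h\norm f_j&\qquad&(|\beta|\le m-1),\\
\norm{Z^\beta a'\,Z^\gamma f}&\le\Lambda_h\norm f_j&&(|\beta|\le m-2).
\end{alignedat}
\end{equation}
Consequently,
\begin{equation}\label{c3}
\begin{alignedat}{2}
\norm{af}_j+\norm{a'f}_{j-1}&\le\Lambda_h\norm f_j&\qquad&(1\le j\le m-1),\\
\norm{[Z^\alpha,a]f}&\le\Lambda_h\norm f_{|\alpha|-1}&&(1\le|\alpha|\le m-1),\\
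\norm{[Z^\alpha,a,f]}&\le\Lambda_h\norm f_{m-1}&&(|\alpha|=m),
\end{alignedat}
\end{equation}
and also $\norm{a'f}_j\le\Lambda_h\norm f_j$ for $j\le m-2$. These estimates remain true with tangential derivatives and tangential norms, both in $\Omega$ and on $\pa\Omega$. Finally, for $|\alpha|=m$ and $|\beta|=m-1$,
\begin{gather}
\se\norm{a'f}_{m-1}+\se\norm{[\bp^\alpha,a]f}\le\Lambda\big(\norm f_{m-1}+\norm f_{L^\infty}\big),\label{c4}\\
\se\norm{\nabla[Z^\beta,a]f}\le\Lambda\big(\norm f_{m-1}+\norm f_{L^\infty}+\se\norm{\nabla f}_{m-2}\big).\label{c5}
\end{gather}
\end{lem}

\begin{proof}
A smooth function of $z$ alone satisfies all the estimates. We may therefore subtract $F(z,0)$ and assume that $F(z,0)=0$. Put
\[
[f]_l=\sup_z\sum_{|\beta|\le l}\abs{Z^\beta f(\cdot,z)}_0 .
\]
We claim that
\begin{equation}\label{slice}
[a]_{m-1}+[a']_{m-2}\le\Lambda_h,\qquad\se\norm{a'}_{m-1}\le\Lambda .
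\end{equation}
For $a=\nabla\eta$ this is \eqref{poisson}, and \eqref{c1} follows in that case from $H^2(\mathbb R^2)\subset L^\infty$. For general $a$, the chain rule expresses each derivative as a sum of bounded functions times products of one or more derivatives of $\nabla\eta$. In each product all factors but one have order at most $m/2$, and so are bounded. This proves \eqref{slice}, and hence \eqref{c1}.

Fix $z$. The factor $Z^\beta a$ is bounded in $H^{m-1-|\beta|}(\mathbb R^2)$, and $Z^\beta a'$ in $H^{m-2-|\beta|}(\mathbb R^2)$, uniformly in $z$. Measure $Z^\gamma f$ in $H^{j-|\gamma|}(\mathbb R^2)$. The two exponents are nonnegative integers, and their sum is at least $m-3\ge2$. By Sobolev's inequality, the product is therefore controlled in $L^2(\mathbb R^2)$. Integration in $z$ gives \eqref{c2}. Leibniz's rule gives \eqref{c3} and the bound for $a'f$. The argument works on each plane and uses only horizontal derivatives of $Z^\gamma f$, so it also proves the tangential versions.

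In \eqref{c4} and \eqref{c5}, the only terms not covered by \eqref{c2} have the form $\se(Z^\beta a')f$ with $|\beta|=m-1$. By \eqref{slice}, they are at most $\Lambda\norm f_{L^\infty}$.
\end{proof}

\section{Korn's inequality}

\begin{lem}
For every vector field $U\in H^1(\Omega)$,
\begin{equation}\label{korn}
\norm{\nabla U}\le\Lambda_h\big(\norm{\Sp U}+\norm U\big).
\end{equation}
\end{lem}

\begin{proof}
Let $S$ be the flat symmetric gradient. Korn's second inequality states that $\norm{\nabla X}_{L^2}\ls\norm{SX}_{L^2}+\norm X_{L^2}$ on a cube \cite[Chapter III]{DL}. Summing over cubes of side $b$ gives the same inequality on $\Omega$. Apply it to $X=(\nabla\Phi)^tU$, for which
\[
SX=(\nabla\Phi)^t\,\Sp U\,\nabla\Phi+U_3\nabla^2\varphi .
\]
The estimate then follows from \eqref{c1}.
\end{proof}

\end{document}
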